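\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\PT}{\mathcal{PT}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{\textbf{Weakly coupled eigenvalues of $\PT$-symmetric waveguides:\\ a short proof}}
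\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Borisov and Krej\v{c}i\v{r}\'{\i}k determined when a small local change of an
imaginary Robin coupling in a planar strip creates an eigenvalue at the bottom
of the essential spectrum, and found the asymptotics of the eigenvalue and its
eigenfunction. We give a short self-contained proof of these results. It rests
on the explicit solution of one ordinary differential equation and needs neither
a gauge transformation nor an expansion in transverse modes. The proof also
shows that, when the coupling at infinity exceeds the critical value, every
non-trivial weak perturbation creates an eigenvalue.
\medskip
\begin{itemize}
\item[\textbf{MSC\,2020:}] 35P15, 35J05, 47A55, 81Q12.
\item[\textbf{Keywords:}] $\PT$-symmetry, waveguide, Robin boundary conditions,
weak coupling, threshold, eigenvalue asymptotics.
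\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

Two lines of research meet in the problem treated here. One concerns
non-self-adjoint Hamiltonians which commute with the product of a
reflection~$\mathcal{P}$ and the complex conjugation~$\mathcal{T}$, and whose
eigenvalues often turn out to be real~\cite{BB}. The other concerns the bound
states produced in a waveguide by an arbitrarily weak local perturbation, as
in~\cite{BGRS}. Their prototype is the weakly coupled state of a
one-dimensional Schr\"odinger operator~\cite{Simon}.

Borisov and Krej\v{c}i\v{r}\'{\i}k~\cite{BK} introduced a model that belongs to
both: the Laplacian in a strip of width~$d$ with an imaginary Robin coupling
$\iu(\alpha_0+\e\beta)$. Their main theorems say whether an eigenvalue emerges
from the threshold of the essential spectrum for small~$\e$. The answer depends
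on the mean of~$\beta$ and on a second-order constant~$\tau$, given by an
infinite series.

The proof in~\cite{BK} has four stages. The unperturbed resolvent is expanded in
the biorthonormal transverse basis of~\cite{KBZ} and continued analytically. A
gauge transformation turns the boundary perturbation into a differential
operator in the interior. The scheme of Gadyl'shin~\cite{Ga} is applied to that
operator. Finally, $\tau$~is computed mode by mode, and the terms created by the
gauge transformation are found to cancel.

Nov\'ak~\cite{Novak} later used the Birman--Schwinger principle, again with the
biorthonormal basis. He covers layers and perturbations without compact support,
but obtains only the leading term, for $|\alpha_0|<\pi/d$ and $\beta$ of
non-zero mean. A general theory of threshold bifurcations, with a self-adjoint
unperturbed operator, is developed in~\cite{BZZ}. Krej\v{c}i\v{r}\'{\i}k and
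Tater~\cite{KT} studied the model numerically and asked, among other things,
whether $\tau$ can be negative.

In this paper the perturbation stays on the boundary. After a Fourier transform
along the strip, the substitution $V=U'+\iu\alpha_0U$ turns the transverse Robin
problem into a Dirichlet problem, which is solved in one line. The resulting
formula replaces the basis expansion. It displays the pole at the threshold,
bounds the remainder, and gives~$\tau$ as a single integral. The series
of~\cite{BK} is the partial fraction expansion of the integrand. For
$|\alpha_0|>\pi/d$ the integrand is positive, which settles the question
of~\cite{KT} in that regime.

Several ingredients are borrowed. Splitting off a rank-one singularity and
solving a scalar equation is the method of Simon~\cite{Simon} and
Gadyl'shin~\cite{Ga}. The reduction of a waveguide problem to the boundary is
used in a self-adjoint setting by H\"anel and Weidl~\cite{HW}. Our substitution
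is a Darboux transformation; the underlying link between the Robin and Dirichlet
problems on an interval is familiar from~\cite{KBZ,KSZ}. The symmetry argument
for the reality of the eigenvalue is that of~\cite{BK}. No result of these
papers is used in the proofs.

Section~\ref{Sec.results} contains the statements. In Section~\ref{Sec.un} we
solve the unperturbed problem with prescribed boundary data, and in
Section~\ref{Sec.point} we prove the theorems.

%---------------------%
\section{Main results}\label{Sec.results}
%---------------------%

Let $d>0$, $I:=(0,d)$, $\Om:=\Real\times I$ and $\Om_a:=(-a,a)\times I$. We
consider the operator in $L_2(\Om)$ given by
\[
  H_\alpha\Psi:=-\Delta\Psi,\qquad
  \Dom(H_\alpha):=\{\Psi\in W_2^2(\Om):\ \p_2\Psi+\iu\alpha\Psi=0\ \text{on }\p\Om\},
\]
where
\[
  \alpha(x_1)=\alpha_0+\e\beta(x_1),\qquad
  \alpha_0\in\Real,\quad |\alpha_0|\neq\pi/d,\quad \e>0 .
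\]
The function~$\beta$ is real, Lipschitz and compactly supported; in~\cite{BK} it
is taken from $C_0^2(\Real)$. Put
\[
  \mu_0:=\min\{|\alpha_0|,\pi/d\},\qquad
  \mu_1:=\max\{|\alpha_0|,\pi/d\},\qquad
  \mu_j:=\pi j/d\quad(j\geqslant2),
\]
\[
  \psi_0(x_2):=
  \begin{cases}
    \E^{-\iu\alpha_0x_2} & \text{if } |\alpha_0|<\pi/d,\\
    \cos\mu_0x_2-\iu\frac{\alpha_0}{\mu_0}\sin\mu_0x_2 & \text{if } |\alpha_0|>\pi/d.
  \end{cases}
\]
Then $-\psi_0''=\mu_0^2\psi_0$ in~$I$ and $\psi_0'+\iu\alpha_0\psi_0=0$
on~$\p I$. The essential spectrum of~$H_\alpha$ is $[\mu_0^2,+\infty)$
by~\cite[Thm.~2.2]{BK}, although we shall not need this.

We write $\la f\ra:=\int_\Real f$, denote the unitary Fourier transform in~$x_1$
by a hat, and set
\[
  v_0:=-\tfrac12|\cdot|*\beta,\qquad
  v_j:=\frac{\E^{-\sqrt{\mu_j^2-\mu_0^2}\,|\cdot|}}{2\sqrt{\mu_j^2-\mu_0^2}}*\beta
  \quad(j\geqslant1).
\]
We say that \emph{no eigenvalue emerges} if some fixed disc centred at~$\mu_0^2$
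contains no eigenvalue of~$H_\alpha$ for all small~$\e$. We say that \emph{one
eigenvalue emerges} if such a disc contains exactly one for all small~$\e$.
Eigenvalues embedded in the essential spectrum are counted in both cases.

\begin{theorem}\label{Thm.zero}
If $\alpha_0=0$, no eigenvalue emerges.
\end{theorem}

\begin{theorem}\label{Thm.sub}
Let $0<|\alpha_0|<\pi/d$ and
\begin{equation}\label{tau.sub}
  \tau:=2\alpha_0^2\la\beta v_0\ra+\frac{2\alpha_0}{d}\sum_{j=1}^\infty
  \frac{\mu_j^2\la\beta v_j\ra}{\mu_j^2-\mu_0^2}\,\tan\frac{\alpha_0d+j\pi}{2}.
\end{equation}
\begin{enumerate}
\item
If $\alpha_0\la\beta\ra<0$, one eigenvalue~$\lambda_\e$ emerges, and
\[
  \lambda_\e=\mu_0^2-\e^2\alpha_0^2\la\beta\ra^2
  +2\e^3\alpha_0\tau\la\beta\ra+\Odr(\e^4).
\]
\item
If $\la\beta\ra=0$ and $\tau>0$, one eigenvalue~$\lambda_\e$ emerges, and
\begin{equation}\label{quartic}
  \lambda_\e=\mu_0^2-\e^4\tau^2+\Odr(\e^5).
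\end{equation}
\item
If $\alpha_0\la\beta\ra>0$, or if $\la\beta\ra=0$ and $\tau<0$, no eigenvalue
emerges.
\end{enumerate}
\end{theorem}

For the remaining regime, and for the proofs, we need two meromorphic functions
of $z=\omega^2$:
\[
  P(z):=\omega\tan\frac{\omega d}{2},\qquad Q(z):=\omega\cot\frac{\omega d}{2}.
\]

\begin{theorem}\label{Thm.super}
Let $|\alpha_0|>\pi/d$ and $\beta\not\equiv0$. Then
\begin{equation}\label{tau.int}
  \tau:=\frac{2\pi^2}{(\alpha_0^2-\mu_0^2)d^3}\int_\Real
  \frac{Q(\mu_0^2-\xi^2)}{\alpha_0^2-\mu_0^2+\xi^2}\,|\hat\beta(\xi)|^2\di\xi
\end{equation}
is positive, one eigenvalue~$\lambda_\e$ emerges, and \eqref{quartic} holds.
If $\alpha_0d/\pi\notin\Int$, then
\begin{equation}\label{tau.super}
  \tau=\frac{2\alpha_0\pi^2\cot\frac{\alpha_0d}{2}}{(\mu_1^2-\mu_0^2)d^3}\la\beta v_1\ra
  +\frac{8\pi^2}{(\mu_1^2-\mu_0^2)d^4}\sum_{j=1}^\infty
  \frac{\mu_{2j}^2\la\beta v_{2j}\ra}{\mu_{2j}^2-\mu_1^2}.
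\end{equation}
\end{theorem}

\begin{theorem}\label{Thm.ef}
The eigenvalue~$\lambda_\e$ of Theorems~\ref{Thm.sub} and~\ref{Thm.super} is real
and algebraically simple. It has an eigenfunction~$\Psi_\e$ such that
\begin{equation}\label{ef.local}
  \Psi_\e=\psi_0+\Odr(\e)\qquad\text{in $W_2^2(\Om_a)$ for every $a>0$},
\end{equation}
and, uniformly for $x\in\Om$ with $\pm x_1\geqslant0$,
\begin{equation}\label{ef.infty}
  \Psi_\e(x)=c_\pm\,\E^{-\sqrt{\mu_0^2-\lambda_\e}\,|x_1|}\,\psi_0(x_2)
  +\Odr\big(\e\,\E^{-\delta|x_1|}\big).
\end{equation}
Here $c_\pm=1+\Odr(\e)$ are constants and $\delta>0$ is independent of~$\e$.
\end{theorem}

These statements contain Theorems~2.4--2.6 of~\cite{BK}. The last of those
assumes $|\alpha_0|>\pi/d$ and $\alpha_0d/\pi\notin\Int$, defines~$\tau$
by~\eqref{tau.super}, and asserts existence for $\tau>0$ and absence for
$\tau<0$. Theorem~\ref{Thm.super} shows that the second alternative never occurs
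and that the arithmetic assumption is unnecessary. This answers the parts of
questions (Q1) and (Q2) of~\cite{KT} that concern $|\alpha_0|>\pi/d$.

\begin{remark}
As in~\cite{BK}, the value $|\alpha_0|=\pi/d$ is left out. The pole in
Lemma~\ref{Lem.trans} below is then of second order.
\end{remark}

%----------------------------------%
\section{The unperturbed waveguide}\label{Sec.un}
%----------------------------------%

For a function of~$x_2$ we write $[f]:=f(d)-f(0)$. Let $N:=\int_I\psi_0^2$,
without complex conjugation. Direct integration gives
\begin{equation}\label{N}
  [\psi_0^2]=-2\iu\gamma N,\qquad
  (N,\gamma)=
  \begin{cases}
    \big(\E^{-\iu\alpha_0d}\,\frac{\sin\alpha_0d}{\alpha_0},\ \alpha_0\big)
      & \text{if } |\alpha_0|<\pi/d,\\[2pt]
    \big(\frac d2(1-\alpha_0^2/\mu_0^2),\ 0\big)
      & \text{if } |\alpha_0|>\pi/d,
  \end{cases}
\end{equation}
with $N=d$ for $\alpha_0=0$. In particular $N\neq0$. We fix $\delta>0$ so small
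that the half-plane $\Pi:=\{z:\RE z\leqslant\mu_0^2+2\delta^2\}$ contains
no~$\mu_j^2$ with $j\geqslant1$. Constants~$C$ depend only on $d$, $\alpha_0$,
$\beta$ and the fixed auxiliary parameters.

\subsection{The transverse problem}

Given boundary values $g=(g(0),g(d))\in\Com^2$, consider the problem
\begin{equation}\label{ode}
  -U''=zU\quad\text{in } I,\qquad U'+\iu\alpha_0U=g\quad\text{on }\p I.
\end{equation}

\begin{lemma}\label{Lem.trans}
For $z\in\Pi\setminus\{\mu_0^2\}$ the problem~\eqref{ode} has exactly one
solution, and
\begin{equation}\label{split}
  U=\frac{[\psi_0g]}{N(\mu_0^2-z)}\,\psi_0+R(z)g .
\end{equation}
Here $R(z):\Com^2\to C^2(\overline I)$ is holomorphic in a neighbourhood
of~$\Pi$ and satisfies
\begin{equation}\label{Rbound}
  \sup_I|\p_2^nR(z)g|\leqslant C(1+|z|)^{(n-1)/2}|g|,\qquad z\in\Pi,\quad n=0,1,2.
\end{equation}
\end{lemma}

\begin{proof}
If $U$ solves~\eqref{ode}, then $V:=U'+\iu\alpha_0U$ satisfies $-V''=zV$ and
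$V|_{\p I}=g$, while $V'-\iu\alpha_0V=(\alpha_0^2-z)U$. Hence
\begin{equation}\label{formula}
  U=\frac{V'-\iu\alpha_0V}{\alpha_0^2-z},\qquad
  V=g_{\rm e}\,\frac{\cos\omega y}{\cos(\omega d/2)}
   +g_{\rm o}\,\frac{\sin\omega y}{\sin(\omega d/2)},
\end{equation}
where $\omega^2=z$, $y:=x_2-d/2$, $g_{\rm e}:=\frac12(g(d)+g(0))$ and
$g_{\rm o}:=\frac12[g]$. Conversely, the function~$U$ in~\eqref{formula}
satisfies $-U''=zU$ and $U'+\iu\alpha_0U=V$, so it solves~\eqref{ode}.

The function~$V$ is meromorphic in~$z$, with at most simple poles at
$(\pi j/d)^2$, $j\geqslant1$. Since $|\alpha_0|\neq\pi/d$, the only singularity
of~$U$ in~$\Pi$ is an at most simple pole at~$\mu_0^2$. The limit of
$(\mu_0^2-z)U$ at this point solves~\eqref{ode} with $z=\mu_0^2$ and $g=0$, so
it is a multiple of~$\psi_0$. Green's formula
\[
  (\mu_0^2-z)\int_IU\psi_0=[U'\psi_0-U\psi_0']=[\psi_0g]
\]
identifies the multiple and gives~\eqref{split} with a holomorphic~$R$.

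It suffices to check~\eqref{Rbound} for large $z\in\Pi$. Then
$s:=|\IM\omega|\,d/2$ is large, because $2|\IM\omega|^2=|z|-\RE z$. The moduli
of the two numerators in~$V$ are at most $\cosh s$, and those of the two
denominators are at least $\sinh s$. Thus $|V^{(n)}|\leqslant C|z|^{n/2}|g|$ for
$n\leqslant3$, and~$U$ obeys the bound in~\eqref{Rbound}. So does the pole term
in~\eqref{split}.
\end{proof}

\subsection{The problem in the strip}

Fix $b$ with $\supp\beta\subset(-b,b)$ and let $X:=W_2^2(\Om_b)$. An operator
defined on~$X$ is applied to a function on~$\Om$ by first restricting that
function to~$\Om_b$. For $u\in X$ put
\[
  g_u:=-\iu\beta\,u|_{\p\Om},\qquad Bu:=N^{-1}[\psi_0g_u].
\]
These are functions of~$x_1$ supported in $\supp\beta$, with values in $\Com^2$
and~$\Com$ respectively. By the trace theorem, their $W_2^1(\Real)$-norms are at
most $C\|u\|_X$. For $|k|<\delta$ define~$S(k)u$ by
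\[
  \widehat{S(k)u}(\xi,\cdot):=R(\mu_0^2-k^2-\xi^2)\,\hat g_u(\xi).
\]

\begin{lemma}\label{Lem.S}
The operator $S(k):X\to W_2^2(\Om)$ is bounded and holomorphic in $|k|<\delta$,
and
\begin{equation}\label{decay}
  |(S(k)u)(x)|\leqslant C\,\E^{-\delta|x_1|}\,\|u\|_X,\qquad x\in\Om .
\end{equation}
\end{lemma}

\begin{proof}
For $|k|<\delta$ and $|\IM\xi|\leqslant\delta$, the point $z=\mu_0^2-k^2-\xi^2$
lies in~$\Pi$, and $1+|z|$ is comparable to $(1+|\xi|)^2$. So~\eqref{Rbound}
gives
\[
  (1+|\xi|)^{2-n}\,\big|\p_2^n\widehat{S(k)u}\big|
  \leqslant C(1+|\xi|)\,|\hat g_u(\xi)|,\qquad n=0,1,2.
\]
Boundedness follows from Plancherel's theorem. Since the majorant does not
depend on~$k$, the holomorphy of~$R$ carries over to~$S(k)$.

The function~$\hat g_u$ is entire and bounded in $|\IM\xi|\leqslant\delta$, and
$R(z)=\Odr((1+|\xi|)^{-1})$ there. We may therefore move the path in the inverse
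Fourier integral to $\IM\xi=\delta\sgn x_1$. The Schwarz inequality and
$\|\hat g_u(\cdot\pm\iu\delta)\|_{L_2}\leqslant\E^{\delta b}\|g_u\|_{L_2}$ then
yield~\eqref{decay}.
\end{proof}

The pole term in~\eqref{split} will produce the one-dimensional Green function
$\E^{-k|t|}/(2k)$. We remove its singular part and set
\[
  G_k(t):=\frac{\E^{-k|t|}-1}{2k},\qquad G_0(t):=-\frac{|t|}{2},\qquad
  T(k)u:=(G_k*Bu)\,\psi_0+S(k)u .
\]
The map $k\mapsto G_k$ is entire with values in $W_\infty^1$ of any bounded
interval, and $Bu\in W_2^1(\Real)$ has compact support. Hence
$T(k):X\to W_2^2(\Om_a)$ is bounded and holomorphic in $|k|<\delta$ for every
$a>0$. Taking $a=b$, we may also regard $T(k)$ as an operator in~$X$.

%-----------------------%
\section{Point spectrum}\label{Sec.point}
%-----------------------%

\subsection{Reduction to a scalar equation}

We view $\psi_0$ as a function on~$\Om$ independent of~$x_1$. The Neumann series
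$u(k,\e):=(1-\e T(k))^{-1}\psi_0\in X$ is holomorphic near $(k,\e)=(0,0)$. By the
implicit function theorem there is $r\in(0,\delta)$ such that, for all
small~$\e$, the equation
\begin{equation}\label{scalar}
  2k=\e\,\la Bu(k,\e)\ra
\end{equation}
has exactly one solution $k(\e)$ with $|k|<r$, and $k(\e)=\Odr(\e)$. We take
$\e$ small enough that $\|\e T(k)\|\leqslant1/2$ for $|k|<r$. Define on~$\Om$
\begin{equation}\label{Psi}
  \Psi_\e:=\psi_0+\e\,T(k(\e))\,u(k(\e),\e).
\end{equation}
The restriction of~$\Psi_\e$ to~$\Om_b$ is $u(k(\e),\e)$.

\begin{lemma}\label{Lem.main}
Let $\e>0$ be small. If $\RE k(\e)\leqslant0$, the operator~$H_\alpha$ has no
eigenvalue in the disc $|\lambda-\mu_0^2|<r^2$. If $\RE k(\e)>0$, it has exactly
one there, namely $\lambda_\e=\mu_0^2-k(\e)^2$, and the eigenspace is spanned
by~$\Psi_\e$.
\end{lemma}

\begin{proof}
Write a point of the disc as $\lambda=\mu_0^2-k^2$ with $|k|<r$ and
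$\RE k\geqslant0$. For $\Psi\in W_2^2(\Om)$, the eigenvalue problem reads
\[
  -\Delta\Psi=\lambda\Psi\quad\text{in }\Om,\qquad
  (\p_2+\iu\alpha_0)\Psi=\e g_\Psi\quad\text{on }\p\Om .
\]
Equivalently, for almost every $\xi\in\Real$ the function $\hat\Psi(\xi,\cdot)$
solves~\eqref{ode} with $z=\lambda-\xi^2$ and $g=\e\hat g_\Psi(\xi)$. Since
$\mu_0^2-z=\xi^2+k^2$, Lemmata~\ref{Lem.trans} and~\ref{Lem.S} show that this is
in turn equivalent to
\begin{equation}\label{reduced}
  \Psi=p(x_1)\psi_0+\e S(k)\Psi,\qquad
  p\in W_2^2(\Real),\qquad -p''+k^2p=\e B\Psi .
\end{equation}

Suppose that $\Psi\neq0$ solves~\eqref{reduced}. If $k\neq0$, two integrations by
parts give $p=\frac{\e}{2k}\E^{-k|\cdot|}*B\Psi$. This includes imaginary~$k$,
because $p$ and~$p'$ tend to zero at infinity. If $k=0$, then $p$ is affine and
square integrable on each component of $\{|x_1|>b\}$. It therefore vanishes
there, and $p=\e G_0*B\Psi$. In both cases
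\[
  \Psi=c\,\psi_0+\e T(k)\Psi,\qquad
  c:=\begin{cases}\e\la B\Psi\ra/(2k) & \text{if } k\neq0,\\
  0 & \text{if } k=0.\end{cases}
\]
Thus $\Psi=c\,u(k,\e)$ on~$\Om_b$, and $\Psi=c\,(\psi_0+\e T(k)u(k,\e))$
on~$\Om$. In particular $c\neq0$, so $k\neq0$, and the definition of~$c$
becomes~\eqref{scalar}. We conclude that $k=k(\e)\neq0$ and $\Psi=c\,\Psi_\e$.

It remains to decide when $\Psi_\e$ is an eigenfunction, assuming that
$k:=k(\e)\neq0$. By~\eqref{scalar} and~\eqref{Psi},
\begin{equation}\label{p}
  \Psi_\e=p\,\psi_0+\e S(k)\Psi_\e,\qquad
  p=1+\e G_k*B\Psi_\e=\frac{\e}{2k}\,\E^{-k|\cdot|}*B\Psi_\e .
\end{equation}
The first expression for~$p$ gives $p=1+\Odr(\e)$ on $[-b,b]$. The second gives
$-p''+k^2p=\e B\Psi_\e$ and
\begin{equation}\label{tail}
  p(x_1)=c_\pm\E^{-k|x_1|}\quad\text{for }\pm x_1\geqslant b,\qquad
  c_\pm=\E^{kb}p(\pm b)=1+\Odr(\e).
\end{equation}
Since $S(k)\Psi_\e\in W_2^2(\Om)$, the function~$\Psi_\e$ belongs to
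$W_2^2(\Om)$ if and only if $\RE k>0$. In that case it solves~\eqref{reduced}.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm.zero}--\ref{Thm.super}}

By Lemma~\ref{Lem.main}, we only have to expand~$k(\e)$. As $k(\e)=\Odr(\e)$, we
have $u(k(\e),\e)=\psi_0+\e T(0)\psi_0+\Odr(\e^2)$. By~\eqref{N},
$B\psi_0=-2\gamma\beta$, and so
$T(0)\psi_0=-2\gamma v_0\psi_0+S(0)\psi_0$. Inserting this into~\eqref{scalar}
and applying Plancherel's theorem to $\la BS(0)\psi_0\ra$, we obtain
\begin{equation}\label{k}
\begin{aligned}
  k(\e)&=-\e\gamma\la\beta\ra+\e^2K+\Odr(\e^3),\\
  K&:=2\gamma^2\la\beta v_0\ra+\int_\Real m(\mu_0^2-\xi^2)\,|\hat\beta(\xi)|^2\di\xi,
\end{aligned}
\end{equation}
where $m(z):=-[\psi_0R(z)g]/(2N)$ with $g=\psi_0|_{\p I}$.

For this~$g$, formula~\eqref{formula} gives
\[
  [\psi_0U]=\frac{[VV']-\iu\alpha_0[\psi_0^2]}{\alpha_0^2-z},\qquad
  [VV']=2g_{\rm o}^2Q(z)-2g_{\rm e}^2P(z).
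\]
We subtract the pole term of~\eqref{split} and use~\eqref{N}. Since either
$\gamma=0$, or $\gamma=\alpha_0$ and $\mu_0^2=\alpha_0^2$, the result is
\begin{equation}\label{m}
  m(z)=\frac{g_{\rm e}^2P(z)-g_{\rm o}^2Q(z)-\gamma^2N}{N(\alpha_0^2-z)} .
\end{equation}

To compare $K$ with the series in the theorems, let $\nu_j:=\pi j/d$ and recall
the partial fraction expansions of the tangent and cotangent,
\[
  P(z)=\frac4d\sum_{j=1,3,\dots}\frac{z}{\nu_j^2-z},\qquad
  Q(z)=\frac2d-\frac4d\sum_{j=2,4,\dots}\frac{z}{\nu_j^2-z}.
\]
For $\alpha_0d/\pi\notin\Int$ they imply
\begin{equation}\label{fractions}
  \frac{P(z)-P(\alpha_0^2)}{\alpha_0^2-z}=-\sum_{j=1,3,\dots}w_j(z),\qquad
  \frac{Q(z)-Q(\alpha_0^2)}{\alpha_0^2-z}=\sum_{j=2,4,\dots}w_j(z),
\end{equation}
where
\[
  w_j(z):=\frac{4\nu_j^2}{d\,(\nu_j^2-\alpha_0^2)(\nu_j^2-z)} .
\]
As $j\to\infty$, we have $w_j(z)=\Odr(j^{-2})$ uniformly in $z\leqslant\mu_0^2$.
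These series can therefore be integrated term by term in~\eqref{k}, by means of
\begin{equation}\label{vj}
  \int_\Real\frac{|\hat\beta(\xi)|^2\di\xi}{\mu_j^2-\mu_0^2+\xi^2}=\la\beta v_j\ra,
  \qquad j\geqslant1 .
\end{equation}

\paragraph{Case $\alpha_0=0$.}
Here $g_{\rm e}=1$, $g_{\rm o}=0$, $N=d$ and $\gamma=0$, so
\[
  m(-\xi^2)=-\frac{\tanh(\xi d/2)}{\xi d}<0 .
\]
If $\beta\not\equiv0$, then $K<0$, and hence $\RE k(\e)<0$ for small~$\e$. If
$\beta\equiv0$, then $k(\e)=0$. In either case no eigenvalue emerges, which is
Theorem~\ref{Thm.zero}.

\paragraph{Case $0<|\alpha_0|<\pi/d$.}
Let $\theta:=\alpha_0d/2$. Then $g_{\rm e}=\E^{-\iu\theta}\cos\theta$,
$g_{\rm o}=-\iu\E^{-\iu\theta}\sin\theta$ and
$N=\E^{-2\iu\theta}\sin(2\theta)/\alpha_0$. Moreover,
$P(\alpha_0^2)=\alpha_0\tan\theta$ and $Q(\alpha_0^2)=\alpha_0\cot\theta$. Thus
\eqref{m} and~\eqref{fractions} give
\begin{align*}
  m(z)&=\frac{\alpha_0}{2}\left(
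  \cot\theta\,\frac{P(z)-P(\alpha_0^2)}{\alpha_0^2-z}
  +\tan\theta\,\frac{Q(z)-Q(\alpha_0^2)}{\alpha_0^2-z}\right)\\
  &=\frac{\alpha_0}{2}\sum_{j=1}^\infty w_j(z)\tan\Big(\theta+\frac{j\pi}{2}\Big).
\end{align*}
In this case $\nu_j=\mu_j$ for all $j\geqslant1$, so by~\eqref{vj} $K$ is the
number~$\tau$ of~\eqref{tau.sub}. Hence
\[
  k(\e)=-\e\alpha_0\la\beta\ra+\e^2\tau+\Odr(\e^3).
\]
This determines the sign of $\RE k(\e)$ in every item of Theorem~\ref{Thm.sub}.
Substitution into $\lambda_\e=\mu_0^2-k(\e)^2$ gives the stated expansions.

\paragraph{Case $|\alpha_0|>\pi/d$.}
Now $g_{\rm e}=0$, $g_{\rm o}=-1$ and $\gamma=0$, so
\[
  m(z)=\frac{2\pi^2}{(\alpha_0^2-\mu_0^2)d^3}\,\frac{Q(z)}{\alpha_0^2-z},
\]
and $K$ is the number~$\tau$ of~\eqref{tau.int}. It is positive because $Q(z)>0$
for all real $z<\pi^2/d^2=\mu_0^2$. Since $k(\e)=\e^2\tau+\Odr(\e^3)$, one
eigenvalue emerges and~\eqref{quartic} holds. If $\alpha_0d/\pi\notin\Int$,
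then by~\eqref{fractions}
\[
  \frac{Q(z)}{\alpha_0^2-z}=\frac{\alpha_0\cot(\alpha_0d/2)}{\mu_1^2-z}
  +\sum_{j=1}^\infty w_{2j}(z),
\]
and \eqref{vj} turns \eqref{tau.int} into~\eqref{tau.super}. This proves
Theorem~\ref{Thm.super}.\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.ef}}

The map $\Psi\mapsto\overline{\Psi(x_1,d-x_2)}$ preserves $\Dom(H_\alpha)$ and
commutes with the Laplacian. So $\overline{\lambda_\e}$ is also an eigenvalue in
the disc of Lemma~\ref{Lem.main}, and uniqueness forces $\lambda_\e\in\Real$.
Consequently $k:=k(\e)=\sqrt{\mu_0^2-\lambda_\e}>0$.

The asymptotics~\eqref{ef.local} is immediate from~\eqref{Psi}.
Formula~\eqref{ef.infty} follows from \eqref{p}, \eqref{tail}, \eqref{decay} and
the fact that $p=1+\Odr(\e)$ on $[-b,b]$.

By Lemma~\ref{Lem.main}, the eigenspace is one-dimensional. Suppose that
$(H_\alpha-\lambda_\e)\Phi=\Psi_\e$ for some $\Phi\in\Dom(H_\alpha)$. As $\Phi$
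and~$\Psi_\e$ obey the same boundary condition, Green's formula gives
\[
  \int_\Om\Psi_\e^2=\int_\Om\Psi_\e\,(-\Delta-\lambda_\e)\Phi
  =\int_\Om\Phi\,(-\Delta-\lambda_\e)\Psi_\e=0 .
\]
But $k<\delta$, so~\eqref{ef.infty} implies
$\Psi_\e=\E^{-k|x_1|}(\psi_0+\Odr(\e))$ uniformly in~$\Om$. Therefore
$k\int_\Om\Psi_\e^2=N+\Odr(\e)\neq0$. No such~$\Phi$ exists, and $\lambda_\e$ is
algebraically simple.\hfill\qed

\end{document}
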